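\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem*{problem*}{Problem}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\area{area}

\title{Topological simplification of curves\\ and Hofer's metric on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Hofer's metric and Viterbo's spectral metric on exact embedded circles in $T^*S^1$ are different, and that the spectral metric is not a length metric. In the opposite direction, we bound the Hofer distance by the spectral distance plus the length of the longest finite bar in each nonzero degree of the Floer barcode. The previous bound gave the bars exponentially growing weights. Ours gives them weight at most one, which is optimal up to a factor of two on cylinders of finite area. Both results come from a procedure that removes all short bars by a Hamiltonian isotopy and moves the remaining bars in a prescribed way.
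\end{abstract}

\section{Introduction}

The Hofer distance between two curves on a surface is the least energy needed to carry one to the other by a Hamiltonian flow. Persistent homology provides lower bounds for this energy. Much less is known about how far these bounds are from the truth.

We consider the cylinder $A_R=\RR/\ZZ\times(-R,R)$ with $0<R\le\infty$, so that $A_\infty=T^*S^1$. An \emph{equator} is the image of the central circle under a compactly supported Hamiltonian diffeomorphism. Two equators that cross transversely in $2n$ points have a Floer barcode. It consists of two infinite bars and of $n-1$ finite bars, with lengths $\beta_1\ge\dots\ge\beta_{n-1}$. The distance between the starting points of the infinite bars is the \emph{spectral distance} $\gamma$. It bounds the Hofer distance $d_H$ from below \cite{Viterbo,Oh}:

\begin{proposition*}[Stability bound]
Any two equators satisfy $\gamma(L,L')\le d_H(L,L')$.
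\end{proposition*}

Equality holds for graphs over the circle \cite{Milinkovic}. For $R<\infty$ it fails in general \cite{Khanevsky,Shelukhin}, but the known obstruction depends on the finite area and says nothing about the cotangent bundle. This leads to the following problem:

\begin{problem*}[Hofer distance and barcodes]
Is $d_H=\gamma$ for all equators in $T^*S^1$? How large can $d_H$ be in terms of the barcode?
\end{problem*}

We answer the first question in the negative (see Theorem~\ref{thm:gap}):

\begin{theorem*}[The stability bound is not tight]
For every $c<5/4$ there are equators $L,L'$ in $T^*S^1$ with $d_H(L,L')>c\,\gamma(L,L')$. Moreover, $\gamma$ is not a length metric.
\end{theorem*}

For the second question, the best earlier result is Dietzsch's inequality \cite{Dietzsch}
\begin{equation}\label{eq:dietzsch}
d_H\le\gamma+\sum_{j=1}^{n-1}2^j\beta_j .
\end{equation}
We show that the weights need not grow at all, and that only one bar per degree has to be counted (see Theorem~\ref{thm:upper} and Proposition~\ref{prop:optimal}):

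\begin{theorem*}[Upper bound from the barcode]
For two transverse equators in $A_R$, let $b_k$ be the length of the longest finite bar of degree $k$, or zero if there is none. Then
\[
d_H\;\le\;\gamma+\sum_{k\ne0}b_k\;\le\;\gamma+\sum_{j=1}^{n-1}\beta_j .
\]
For $R<\infty$, neither sum can be multiplied by a constant smaller than $1/2$.
\end{theorem*}

\subsection{Overview}

Our starting point is the simplification of functions on surfaces by Bauer, Lange and Wardetzky \cite{BLW}. They cancel persistence pairs geometrically, innermost pairs first, and let the two values of a pair meet halfway. As a result, all short pairs disappear at the price of the longest one. We carry this idea from critical points of a function to crossings of two curves.

\paragraph{Prescribing the action}
The role of a critical value is played by the \emph{action} of a crossing. As in \cite{BLW}, the values compatible with fixed combinatorial data form a convex polyhedron. Moving inside this polyhedron costs at most the oscillation of the change (Section~\ref{sec:prescribe}). The inequalities are of a new kind, however. They say that certain regions have positive area, and they involve many crossings at once. Cutting off values at a constant, as one does for functions, can violate them.

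\paragraph{Shortening all bars at once}
Our replacement for cutting off is to subtract $t$ times the Maslov degree from the action. For a graph, up to a constant, this raises the minima and lowers the maxima by $t/2$. For a general curve it shortens every bar by $t$, and the only regions that lose area are the innermost bigons. These can be removed when they become small. The cost per unit of $t$ is the number of degrees in which a bar is left (Section~\ref{sec:simplification}).

\paragraph{Rigidity of long bars}
Simplification also yields lower bounds. If only a few bars are long, the simplified curve has few crossings, and we can determine how it looks. The areas of its regions then impose a linear inequality on the long bars of the \emph{original} curve. Near a suitable spiral, this inequality prevents $\gamma$ from decreasing at full speed (Section~\ref{sec:gap}).

\subsection{Related work}

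Hofer's metric on Lagrangian submanifolds was studied by Oh \cite{Oh} and Chekanov \cite{Chekanov}, and the spectral metric goes back to Viterbo \cite{Viterbo}. For Floer barcodes we refer to \cite{PS16,UZ}. Kislev and Shelukhin \cite{KS} proved that they are stable with respect to $\gamma$. Milinkovi\'c \cite{Milinkovic} showed that the two metrics agree on graphs of exact forms. We know of no earlier pair of equators in $T^*S^1$ on which they differ.

Khanevsky \cite{Khanevsky} encoded a pair of curves by two trees and removed their leaves by Hamiltonian isotopies. He obtained a bound on $d_H$ that is linear in the number of crossings. Using the quasimorphism of Entov and Polterovich \cite{EP}, he also showed that $d_H$ is unbounded for $R<\infty$. In contrast, $\gamma$ is bounded there by a theorem of Shelukhin \cite{Shelukhin}. We use Khanevsky's trees throughout, his deletion of a leaf in Section~\ref{sec:leaf}, and his twisting construction in Section~\ref{sec:optimal}. On the sphere, unboundedness of $d_H$ was proved recently by Polterovich and Shelukhin \cite{PS26}.

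Dietzsch \cite{Dietzsch} connected the deletion of leaves with the barcode. She proved \eqref{eq:dietzsch} by removing the shortest bar and using induction, and we follow the same inductive pattern. In her estimate each removal may lengthen the other bars, which produces the weights $2^j$. The degree shift avoids this loss. It can be viewed as a combinatorial relative of curve shortening, under which the area of a region changes at a rate given by the Gauss--Bonnet formula \cite{GH}.

\section{Equators and their arches}

\paragraph{Convention and Notation}
We use coordinates $(q,p)$ on $A_R$ and put $\lambda=p\,dq$, $\omega=d\lambda$, and $K=\{p=0\}$. The equators are exactly the smooth embedded non-contractible circles on which $\lambda$ is exact. Both metrics and the barcode are invariant under Hamiltonian diffeomorphisms, so one of two given equators may be taken to be $K$. Unless stated otherwise, $L$ is an equator that crosses $K$ transversely in $2n$ points.

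\subsection{Hofer's metric}

Write $\osc h=\max h-\min h$. The distance $d_H(L,L')$ is the infimum of $\int_0^1\osc H_s\,ds$ over all compactly supported Hamiltonians on $A_R$ whose time-one map takes $L$ to $L'$.

Suppose that $(L_s)_{s\in[0,1]}$ is an isotopy of embedded circles that starts at an equator and has velocity $Y_s$. If $\iota_{Y_s}\omega$ restricts to an exact form $dh_s$ on $L_s$, then all $L_s$ are equators and
\begin{equation}\label{eq:length}
d_H(L_0,L_1)\le\int_0^1\osc h_s\,ds .
\end{equation}
To see this, normalize $h_s$ to vanish at one point, extend it to a tubular neighborhood so that it is constant on the fibers, and multiply by a cutoff function with values in $[0,1]$.

\subsection{Action and degree}

The \emph{action} $a\colon K\cap L\to\RR$ is the restriction of a primitive of $\lambda|_L$. It is defined up to an additive constant.

To define the degree, lift $L$ to an embedded curve $c\colon\RR\to\RR^2$ with $c(s+1)=c(s)+(1,0)$. For $s<s'$ the secant $c(s')-c(s)$ has a unique continuous argument $\Theta(s,s')$ with $\Theta(s,s+1)=0$. Its limit on the diagonal is the \emph{tangent angle} $\theta_L\colon L\to\RR$. The \emph{degree} of a crossing $x$ is
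\begin{equation}\label{eq:degree}
\deg x=\big\lceil(\theta_K(x)-\theta_L(x))/\pi\big\rceil ,
\end{equation}
where $\theta_K=0$. This is the usual Maslov grading. It does not involve $\omega$, it makes sense for any transverse pair of equators, and it is constant under isotopies through transverse pairs. If $L$ is the graph of $df$, then action and degree are the critical value and the Morse index of $f$. We call
\[
w(L)=\max\deg-\min\deg
\]
the \emph{width} of $L$.

\begin{definition*}[arch, child, leaf, face]
An \emph{arch} is the closure of a component of $L\setminus K$. It is \emph{upper} or \emph{lower} according to its side of $K$. An arch $e$ and a segment of $K$, its \emph{base}, bound a disc $D_e$. The \emph{children} of $e$ are the arches whose discs are maximal among those properly contained in $D_e$. An arch without children is a \emph{leaf}, and an arch that is not a child is \emph{outermost}. By the area of $e$ we mean the area of $D_e$. A \emph{face} is a component of $A_R\setminus(K\cup L)$.
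\end{definition*}

Every crossing is an end of one upper and one lower arch. For an upper arch $e$, let $e^-$ and $e^+$ be the left and right ends of its base. For a lower arch, let $e^-$ be the right end and $e^+$ the left end.

\begin{lemma}\label{lem:arches}
Every arch $e$ satisfies
\[
a(e^+)-a(e^-)=\area D_e\qquad\text{and}\qquad \deg e^+-\deg e^-=1 .
\]
If $e$ is outermost, then $\deg e^-=0$ and $\deg e^+=1$.
\end{lemma}

\begin{proof}
The first formula is Stokes' theorem, since $\lambda$ vanishes on $K$. For the statements about degrees we may apply any smooth isotopy of $A_\infty$ that preserves $K$. We may therefore assume that the arches are half-ellipses orthogonal to $K$, smoothed at the crossings. From $e^-$ to $e^+$ the tangent then turns by $-\pi$, which gives the second formula.

If $e$ is an outermost upper arch, we can also arrange that it contains the highest point $c(s)$ of $L$. Secants leaving $c(s)$ do not point upwards, so $\Theta(s,s')\in[-\pi,0]$ for $s'>s$. Secants arriving at $c(s)$ do not point downwards, so $\Theta(s',s)\in[0,\pi]$ for $s'<s$. Thus $\theta_L(c(s))=0$. It follows that $\theta_L(e^-)=\pi/2$ and $\theta_L(e^+)=-\pi/2$. Lower arches are treated in the same way.
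\end{proof}

\subsection{Prescribing the action}\label{sec:prescribe}

There are two \emph{outer} faces, containing the ends of the cylinder. Every other face is obtained from some $D_e$ by removing the discs of the children of $e$. Hence the action determines the areas of all faces.

\begin{definition*}[admissible function]
Given $a'\colon K\cap L\to\RR$, put $\ell(e)=a'(e^+)-a'(e^-)$. We call $a'$ \emph{admissible} if
\[
\ell(e)>\sum_{e'\text{ child of }e}\ell(e')\qquad\text{for every arch }e,
\]
and if on each side of $K$ the sum of $\ell$ over the outermost arches is less than $R$.
\end{definition*}

In other words, $a'$ assigns a positive area to every face.

\begin{lemma}\label{lem:prescribe}
Let $a'$ be admissible. Then there is a smooth isotopy of $A_R$, stationary near $K$, that takes $L$ to an equator $L'$ with action $a'$ and
\[
d_H(L,L')\le\osc(a'-a).
\]
\end{lemma}

\begin{proof}
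Choose a smooth function $h$ on $L$ that equals the constant $a'(x)-a(x)$ near each crossing $x$ and is monotone on each arch. Then $\osc h=\osc(a'-a)$. Pull $dh$ back to a thin tubular neighborhood of $L$ and multiply by a cutoff function equal to $1$ near $L$. This gives a compactly supported $1$-form $\alpha_0$ that vanishes near $K$ and is closed near $L$. By Stokes' theorem,
\[
\int_{D_e}(\omega+d\alpha_0)=a'(e^+)-a'(e^-)\qquad\text{for every arch }e.
\]

In each open face $F$ the form $d\alpha_0$ has compact support, and admissibility says that its integral exceeds $-\area F$. So there is a compactly supported $2$-form $\tau_F$ in $F$ with the same integral and with $\omega+\tau_F>0$. Since $F$ is connected, $\tau_F-d\alpha_0=d\alpha_F$ on $F$ for some $\alpha_F$ with compact support in $F$. Put $\alpha=\alpha_0+\sum_F\alpha_F$. Then $\omega_s=\omega+s\,d\alpha$ is an area form for every $s\in[0,1]$.

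Define $X_s$ by $\iota_{X_s}\omega_s=-\alpha$, and let $\psi_s$ be its flow. It is stationary near $K$ and satisfies $\psi_s^*\omega_s=\omega$. The curves $L_s=\psi_s^{-1}(L)$ have velocity $Y_s=-\psi_s^*X_s$. Thus $\iota_{Y_s}\omega=\psi_s^*\alpha$, which restricts to $d(h\circ\psi_s)$ on $L_s$. By \eqref{eq:length}, $L'=L_1$ is an equator with $d_H(L,L')\le\osc h$.

Finally, the $\omega$-area of $\psi_1^{-1}(D_e)$ is the $\omega_1$-area of $D_e$, which is $a'(e^+)-a'(e^-)$. By Lemma~\ref{lem:arches}, $a'$ is the action of $L'$.
\end{proof}

\section{Persistent homology of a pair of equators}

\subsection{The barcode}

We recall the standard facts that we need; see \cite{dSRS,UZ,Dietzsch}. The \emph{Floer complex} of $(K,L)$ is the vector space over $\ZZ/2$ generated by the crossings. Its differential counts immersed bigons with convex corners. It lowers the degree by one and strictly lowers the action. The count is topological, so it is not affected by the isotopy of Lemma~\ref{lem:prescribe}. The homology has dimension one in degrees $0$ and $1$ and vanishes in all other degrees.

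Filtering by action gives the \emph{barcode} of $L$. Every crossing accounts for exactly one endpoint of a bar, and we give this endpoint the degree of the crossing. A \emph{finite bar of degree $k$} has the form $[a(y),a(x))$ with $\deg y=k$ and $\deg x=k+1$, and its length is positive. The pairing of the crossings is determined by the differential and by the order of the actions within each degree, with ties broken arbitrarily. Two crossings remain unpaired. They have degrees $0$ and $1$ and start the infinite bars $[c_0,\infty)$ and $[c_1,\infty)$. We write
\[
\gamma(L)=\gamma(K,L)=c_1-c_0 .
\]
This extends to a metric $\gamma\le d_H$ on the set of all equators. We write $b_k(L)$ for the largest length of a finite bar of degree $k$, with $b_k(L)=0$ if there is none.

The next lemma shows that no degree in the range of $L$ is without a bar.

\begin{lemma}\label{lem:width}
We have $w(L)=1+\#\{k\ne0: b_k(L)>0\}$.
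\end{lemma}

\begin{proof}
Let $N_k$ be the number of crossings of degree $k$, and let $E_k$ be the number of arches with $\deg e^-=k$. By Lemma~\ref{lem:arches} we have $2N_k=E_{k-1}+E_k$. Let $r_k$ be the number of finite bars of degree $k$, increased by one if $k=0$. Counting endpoints of bars gives $N_k=r_{k-1}+r_k$. Both $r_k$ and $E_k$ vanish for very negative $k$, so $E_k=2r_k$ for all $k$ by induction. Since $L$ is connected, $E_k>0$ exactly when $\min\deg\le k<\max\deg$. Hence $r_k>0$ for exactly $w(L)$ values of $k$, one of which is $0$.
\end{proof}

\subsection{Stability}

\begin{theorem}[Kislev and Shelukhin \cite{KS}]\label{thm:stability}
Let $L$ and $L'$ be equators transverse to $K$ with $\gamma(L,L')\le\sigma$. After a constant is added to the action of $L'$, there is a degree-preserving partial matching between the two barcodes such that matched endpoints differ by at most $\sigma/2$ and unmatched bars have length at most $\sigma$.
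\end{theorem}

In particular, the conclusion holds if $d_H(L,L')\le\sigma$. Taking for $L'$ the graph of a small multiple of $\sin2\pi q$, which has no finite bars, we also see that
\begin{equation}\label{eq:depth}
b_k(L)\le\gamma(L)\qquad\text{for all }k .
\end{equation}

\section{Curve simplification guided by the degree}\label{sec:simplification}

This section is devoted to the following two results.

\begin{theorem}\label{thm:upper}
Every equator $L$ transverse to $K$ satisfies
\[
d_H(K,L)\le\gamma(L)+\sum_{k\ne0}b_k(L).
\]
\end{theorem}

\begin{theorem}[Simplification]\label{thm:simplify}
Let $0<\delta<\gamma(L)$, assume that no bar of $L$ has length $\delta$, and let $\varepsilon>0$. Then there is an equator $L^\delta$ transverse to $K$ with the following properties.
\begin{enumerate}
\item[(a)] The bars of $L^\delta$ correspond bijectively, degree by degree, to the bars of $L$ longer than $\delta$, infinite bars included. For a suitable normalization of the action, an endpoint $u$ of degree $k$ corresponds to an endpoint within $\varepsilon$ of $u-k\delta$.
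\item[(b)] $d_H(L,L^\delta)\le\delta+\sum_{k\ne0}\min(b_k(L),\delta)+\varepsilon$.
\end{enumerate}
\end{theorem}

Both proofs alternate between two operations, which we describe first.

\subsection{The degree shift}

\begin{lemma}\label{lem:shift}
Let $t\ge0$ be smaller than the area of every leaf of $L$. Then there is an equator $L_t$ with the same crossings and degrees as $L$, and with
\[
d_H(L,L_t)\le t\,w(L),
\]
in which every arch has lost area $t$. Its barcode is obtained from that of $L$ by moving each endpoint of degree $k$ by $-kt$. In particular, $\gamma(L_t)=\gamma(L)-t$, and every finite bar of $L$ is longer than $t$ and is shortened by $t$.
\end{lemma}

\begin{proof}
Put $a'=a-t\deg$. By Lemma~\ref{lem:arches} we have $\ell(e)=\area D_e-t$ for every arch. If $e$ has $m$ children, then the area assigned to the face between $e$ and its children changes by $(m-1)t$. This is negative only for a leaf, and in that case the area stays positive by assumption. The sums over the outermost arches do not increase. So $a'$ is admissible, and Lemma~\ref{lem:prescribe} gives $L_t$ together with the estimate for $d_H$.

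Neither the differential nor the order of the actions within a degree has changed. The pairing of the crossings is therefore the same for $L_t$ and $L$. This gives the description of the barcode. The finite bars of $L$ are longer than $t$ because those of $L_t$ have positive length.
\end{proof}

Together with Lemma~\ref{lem:width}, this expresses the cost of the shift through the barcode:
\begin{equation}\label{eq:cost}
t\,w(L)=t+\sum_{k\ne0}\min(b_k(L),t).
\end{equation}

\subsection{Removing a small leaf}\label{sec:leaf}

The following is a version of Khanevsky's deletion of a leaf \cite{Khanevsky}. We will apply it only to leaves of negligible area. For use in Section~\ref{sec:optimal}, we keep track of the total area $U(L)$ of the outermost upper arches.

\begin{lemma}\label{lem:leaf}
Let $n\ge2$, and let $e$ be a leaf of area $\eta<R/(n+1)$. Then there is an equator $L'$ that crosses $K$ transversely in $2n-2$ points and satisfies $d_H(L,L')\le2\eta$ and $U(L')\le U(L)+4\eta$.
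\end{lemma}

\begin{proof}
Each side of $L$ has area $R$ and is cut by $K$ into $n+1$ faces. Hence the side of $L$ that does not contain $D_e$ has a face $F$ of area greater than $\eta$. The boundary of $F$ contains an arch $e'\ne e$. Otherwise $e^+$ and $e^-$ would be neighbors on $K$ in both directions, and $n$ would be $1$.

Push a slightly enlarged copy of $e$ monotonically across $D_e$ and just beyond its base. This removes the crossings $e^\pm$. The region $D$ swept out is the union of $D_e$ and a thin collar, and we may assume that its area $\eta'$ is less than $2\eta$ and less than $\area F$. At the same time, push a short arc in the interior of $e'$, disjoint from $D$, monotonically into $F$, so that it sweeps out a disc $D'\subset\overline F$ of area $\eta'$. The regions $D$ and $D'$ lie on opposite sides of $L$, so the curve stays embedded. Let $L'$ be the result.

Parametrize both pushes by $[0,1]$ so that they sweep area at the constant rate $\eta'$. On the moving curve, the form $\iota_{Y_s}\omega$ then has one sign on the first moving arc and the opposite sign on the second. Its integrals over these arcs are $\pm\eta'$, and it vanishes elsewhere. So it has a primitive of oscillation $\eta'$, and \eqref{eq:length} gives $d_H(L,L')\le2\eta$.

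Removing the collar and the disc $D'$, each of which is attached along a boundary arc, does not disconnect the upper outer face. This face therefore loses area at most $2\eta'$, which proves the estimate for $U$.
\end{proof}

\subsection{Adding up the cost}\label{sec:cost}

Assume that $n\ge2$, and let $s$ be the smallest area of a leaf. For small $\eta>0$ put $t=s-\eta$. Then $L_t$ has a leaf of area $\eta$. We remove it by Lemma~\ref{lem:leaf} and call the result $L'$ the \emph{reduction} of $L$. It has $2n-2$ crossings, and
\begin{equation}\label{eq:step1}
d_H(L,L')\le t\,w(L)+2\eta .
\end{equation}
Theorem~\ref{thm:stability} applies to $L_t$ and $L'$ with $\sigma=2\eta$ and gives
\begin{equation}\label{eq:step2}
|\gamma(L')-(\gamma(L)-t)|\le2\eta,\qquad
b_k(L')\le b_k(L)-\min(b_k(L),t)+2\eta .
\end{equation}
Note that $b_k(L')$ is nonzero for at most $n-2$ values of $k$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
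We use induction on $n$. For $n=1$ there are two arches, both of area $\gamma(L)$, and $d_H(K,L)$ equals this area. This is the base case of \eqref{eq:dietzsch} in \cite{Dietzsch}; it applies to every $R$ because $L$ lies in a cylinder of finite area.

For $n\ge2$, apply the induction hypothesis to the reduction $L'$. By \eqref{eq:step2} and \eqref{eq:cost},
\[
d_H(K,L')\le\gamma(L')+\sum_{k\ne0}b_k(L')
\le\gamma(L)+\sum_{k\ne0}b_k(L)-t\,w(L)+2(n-1)\eta .
\]
Adding \eqref{eq:step1} gives the claimed bound with an error of $2n\eta$. Now let $\eta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplify}]
We use induction on $n$ again. Since the statement allows an error $\varepsilon$, we may change $\delta$ slightly and assume that it differs from the smallest area $s$ of a leaf. If $\delta<s$, then $L^\delta=L_\delta$ has the required properties by Lemma~\ref{lem:shift} and \eqref{eq:cost}. This covers the case $n=1$, where $s=\gamma(L)$.

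Assume that $\delta>s$. Let $L'$ be the reduction of $L$, and put $\delta'=\delta-t$. We choose $\eta$ so small that $2\eta$ is less than $\delta-s$, less than $\gamma(L)-\delta$, and less than the distance from $\delta$ to the length of any bar of $L$. Then $0<\delta'<\gamma(L')$. Under the matching between $L_t$ and $L'$, unmatched bars are shorter than $\delta'$, and the lengths of matched bars lie strictly on the same side of $\delta'$. Hence no bar of $L'$ has length $\delta'$. Moreover, the bars of $L'$ longer than $\delta'$ correspond to the bars of $L$ longer than $\delta$. An endpoint $u$ of degree $k$ corresponds to an endpoint within $\eta$ of $u-kt$.

Apply the induction hypothesis to $L'$, $\delta'$ and $\varepsilon/2$, and let $L^\delta$ be the result. Property (a) holds if $\eta<\varepsilon/2$. For (b), observe that
\[
\min(b,t)+\min\big(b-\min(b,t),\delta'\big)=\min(b,\delta)\qquad\text{for all }b\ge0 .
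\]
Combining this with \eqref{eq:cost}, \eqref{eq:step1} and \eqref{eq:step2}, we obtain (b) with the error $\varepsilon/2+2n\eta$. This is less than $\varepsilon$ for small $\eta$.
\end{proof}

\section{Hofer's metric is not the spectral metric}\label{sec:gap}

Throughout this section $R=\infty$. We prove the following:

\begin{theorem}\label{thm:gap}
For every $\varepsilon\in(0,1/20)$ there is an equator $L$ in $T^*S^1$ with $\gamma(K,L)\le1+2\varepsilon$ such that every $\gamma$-continuous path of equators from $L$ to $K$ has $\gamma$-length at least $5/4-3\varepsilon$. In particular, $d_H(K,L)\ge5/4-3\varepsilon$.
\end{theorem}

The equator $L$ will be a spiral with six crossings. We first find an inequality for the barcodes of such spirals. We then extend it to curves with any number of additional short bars.

\subsection{Curves with six crossings}

\begin{lemma}\label{lem:six}
Suppose that $L$ has exactly two finite bars, $[u,u')$ of degree $1$ and $[v,v')$ of degree $2$. Then $v'-u<2\gamma(L)$.
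\end{lemma}

\begin{proof}
There are six crossings, of degrees $0,1,1,2,2,3$. Let $o$ be the crossing of degree $0$ and $z$ the crossing of degree $3$. The three upper arches match the crossings in pairs. By Lemma~\ref{lem:arches} their ends have degrees $(0,1)$, $(1,2)$ and $(2,3)$, and only the first of them can be outermost. So this arch starts at $o$, runs to the right, and has the other four crossings in the interior of its base. In particular, the left neighbor $x'$ of $o$ on $K$ has degree $1$. The same argument for the lower arches shows that the right neighbor $x$ of $o$ has degree $1$.

The upper arch at $z$ ends at a crossing $y$ of degree $2$ to the left of $z$. The lower arch at $z$ ends at a crossing $y'$ of degree $2$ to the right of $z$. Neither base contains $o$. The cyclic order on $K$ is therefore $o,x,y,z,y',x'$, and all arches are determined. Writing each base from left to right, we have
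\begin{equation}\label{eq:spiral}
\begin{aligned}
\text{upper arches:}&\quad (o,x')\supset(x,y')\supset(y,z),\\
\text{lower arches:}&\quad (x,o)\supset(y,x')\supset(z,y').
\end{aligned}
\end{equation}
We compare the area of $(x,y')$ with that of $(o,x')$, and the area of $(z,y')$ with that of $(x,o)$. This gives
\[
a(y')-a(x)<a(x')-a(o),\qquad a(z)-a(y')<a(x)-a(o).
\]
Adding these inequalities yields the first of the inequalities
\[
a(z)-a(x')<2\big(a(x)-a(o)\big),\qquad a(z)-a(x)<2\big(a(x')-a(o)\big).
\]
The second follows in the same way from $(y,x')\subset(x,o)$ and $(y,z)\subset(o,x')$.

One of the crossings $x,x'$ starts the infinite bar of degree $1$, and the other has action $u$. Since $v'=a(z)$ and $c_0=a(o)$, the claim follows in either case.
\end{proof}

\subsection{Adding short bars}

Under the degree shift, both sides of the inequality in Lemma~\ref{lem:six} decrease by $2t$. For this reason short bars do not affect it.

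\begin{proposition}\label{prop:long}
Let $0<\delta<\gamma(L)$. Suppose that $L$ has finite bars $[u,u')$ of degree $1$ and $[v,v')$ of degree $2$ that are longer than $\delta$, and that all other finite bars are shorter than $\delta$. Then $v'-u\le2\gamma(L)$.
\end{proposition}

\begin{proof}
For any $\varepsilon>0$, Lemma~\ref{lem:six} applies to the equator $L^\delta$ of Theorem~\ref{thm:simplify}. The endpoints $v'$ and $u$ have degrees $3$ and $1$, so
\[
(v'-3\delta)-(u-\delta)-2\varepsilon<2\big(\gamma(L)-\delta+2\varepsilon\big).
\]
The terms containing $\delta$ cancel, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Place six equally spaced points $o,x,y,z,y',x'$ on $K$ and draw the arches \eqref{eq:spiral}. They form one embedded circle, which visits the points in the order $o,x',y,z,y',x$ and goes once around the cylinder. We draw it smoothly, transversely to $K$, and symmetrically under the half-turn about $z$. This half-turn preserves $\lambda$ and reverses the orientation of the circle. Hence $\lambda$ has integral zero, and the circle is an equator. By Lemma~\ref{lem:arches}, the degrees of $o,x,y,z,y',x'$ are $0,1,2,3,2,1$.

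Let $a_0$ be its action. Every arch has at most one child and $R=\infty$, so $\deg+\kappa a_0$ is admissible for every $\kappa>0$. For small $\kappa$, Lemma~\ref{lem:prescribe} gives an equator $L$ with $|a-\deg|\le\varepsilon$. Counting endpoints in each degree shows that $L$ has two finite bars, of degrees $1$ and $2$. Their endpoints are within $\varepsilon$ of those of $[1,2)$ and $[2,3)$, and $|\gamma(L)-1|\le2\varepsilon$.

We claim that every equator $L'$ with $\sigma:=\gamma(L,L')<1/2-3\varepsilon$ satisfies
\begin{equation}\label{eq:halfspeed}
\gamma(K,L')\ge1-\varepsilon-\sigma/2 .
\end{equation}
By continuity we may assume that $L'$ is transverse to $K$. By Theorem~\ref{thm:stability}, the finite bars of $L$ are matched with bars $[u,u')$ and $[v,v')$ of $L'$, of degrees $1$ and $2$, and
\[
v'-u\ge2-2\varepsilon-\sigma .
\]
The lengths of these two bars, and also $\gamma(L')$, are at least $1-2\varepsilon-\sigma>1/2$. All other finite bars of $L'$ have length at most $\sigma<1/2$. Proposition~\ref{prop:long} with $\delta=1/2$ now gives \eqref{eq:halfspeed}.

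A $\gamma$-continuous path from $L$ to $K$ passes through an equator $L'$ with $\sigma=1/2-4\varepsilon$. Its length is at least
\[
\gamma(L,L')+\gamma(L',K)\ge1-\varepsilon+\sigma/2=5/4-3\varepsilon .
\]
Finally, since $\gamma\le d_H$, a Hamiltonian isotopy from $L$ to $K$ traces a $\gamma$-continuous path whose $\gamma$-length is at most $\int_0^1\osc H_s\,ds$.
\end{proof}

\section{Discussion}

\subsection{Curves of bounded turning}

Theorem~\ref{thm:upper}, Lemma~\ref{lem:width} and \eqref{eq:depth} combine to
\[
\gamma(K,L)\le d_H(K,L)\le w(L)\,\gamma(K,L).
\]
The number of crossings does not appear in this estimate. For a graph we have $w=1$, and we recover Milinkovi\'c's equality on the circle. More generally, the two metrics are equivalent on curves whose tangents turn by a bounded amount.

\begin{corollary}
If two equators satisfy $|\theta_L|,|\theta_{L'}|\le T$, then
$d_H(L,L')\le(1+4T/\pi)\,\gamma(L,L')$.
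\end{corollary}

\begin{proof}
For a transverse pair, \eqref{eq:degree} shows that the width is at most $1+4T/\pi$. The general case follows by a $C^\infty$-small Hamiltonian perturbation.
\end{proof}

\subsection{Optimality of the weights}\label{sec:optimal}

To test the upper bound, we need to know that bars are short when the area is finite. Boundedness of $\gamma$ is due to Shelukhin \cite{Shelukhin}. Our reduction gives the constant that we need.

\begin{lemma}\label{lem:bounded}
We have $\gamma(L)\le U(L)\le R$.
\end{lemma}

\begin{proof}
For $n=1$ we have $\gamma(L)=U(L)$. For $n\ge2$, let $L'$ be the reduction of $L$. Lemmas~\ref{lem:shift} and~\ref{lem:leaf} give $U(L')\le U(L)-t+4\eta$. By \eqref{eq:step2} and induction,
\[
\gamma(L)\le\gamma(L')+t+2\eta\le U(L)+6\eta ,
\]
and $\eta$ is arbitrarily small.
\end{proof}

\begin{proposition}\label{prop:optimal}
Let $R<\infty$ and $\varepsilon>0$. There are a constant $C$ and equators $L^{(m)}$, $m\ge1$, that cross $K$ transversely in at most $4m$ points and satisfy
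\[
d_H(K,L^{(m)})\ge(1-2\varepsilon)Rm-C .
\]
\end{proposition}

For these curves, Lemma~\ref{lem:bounded} and \eqref{eq:depth} give $\gamma\le R$ and $\sum_j\beta_j\le2Rm$. So an inequality $d_H\le C_1\gamma+C_2\sum_j\beta_j$ can hold on $A_R$ only if $C_2\ge1/2$. The same follows for the smaller sum $\sum_{k\ne0}b_k$.

\begin{proof}
We follow Khanevsky's method \cite{Khanevsky}. After rescaling we may assume that $R=1/2$. Complete $A_R$ to a sphere $S_1$ of area $1$ by adding two points, and to a sphere $S_2$ of area $2$ by adding two discs of equal area.

Let $\varphi$ be the time-one map of a Hamiltonian $H$ with compact support in $A_R$. The quasimorphism of Entov and Polterovich on $S_i$, combined with the Calabi homomorphism of $A_R$, gives a homogeneous quasimorphism $\zeta_i(\varphi)$ with two properties \cite{EP,EPrigid}. First,
\[
\int_0^1\min H_s\,ds\le\zeta_i(\varphi)\le\int_0^1\max H_s\,ds .
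\]
Second, if each $H_s$ equals a constant $c_s$ on a fixed circle that bisects the area of $S_i$, then $\zeta_i(\varphi)=\int_0^1c_s\,ds$.

Put $r=\zeta_1-\zeta_2$, and let $C_0$ be its defect. Then $|r(\varphi)|\le\int_0^1\osc H_s\,ds$. If $\varphi(K)=K$, then $H$ can be chosen to be constant on $K$ at each time; this is a standard consequence of the theorems of Smale and Moser, cf.~\cite{Khanevsky}. Since $K$ bisects both spheres, $r(\varphi)=0$ in this case. Now if $\psi(K)=\varphi^m(K)$, then $r(\psi^{-1}\varphi^m)=0$, and hence $r(\psi)\ge m\,r(\varphi)-C_0$. It follows that
\[
d_H(K,\varphi^m(K))\ge m\,r(\varphi)-C_0 .
\]

Choose a closed disc in $A_R$ of area greater than $1-\varepsilon$, where we may assume $\varepsilon<1/2$. Choose it together with an area-preserving identification with a round disc in which $K$ becomes a diameter. Let $\rho$ be the area enclosed by the concentric circle through a point. We take $H=h(\rho)$, where $h'=-1$ near the center, $h=0$ near the boundary, $h''>0$ in the interval between these two regions, and $h(1/2)>1/2-\varepsilon$. The circle $\rho=1/2$ bisects $S_1$, and $H$ vanishes on some circle that bisects $S_2$. Thus $r(\varphi)=h(1/2)>1/2-\varepsilon$.

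The map $\varphi^m$ rotates the circle with parameter $\rho$ by $m|h'(\rho)|$ full turns. So $\varphi^m(K)$ meets $K$ in $4m-2$ transverse points and in two arcs. Near each arc the curve is a graph over $K$. A Hamiltonian perturbation of energy less than $1$ replaces each arc by at most one transverse crossing. The resulting equator $L^{(m)}$ satisfies the claim with $C=C_0+1$.
\end{proof}

\subsection{Remaining questions}

We have not determined the best constant in front of $\sum_j\beta_j$. For $R<\infty$ it lies between $1/2$ and $1$. We also do not know whether the ratio $d_H/\gamma$ is bounded on $T^*S^1$. The argument of Section~\ref{sec:gap} needs a gap between long and short bars, and it gives no information once a path has traveled far enough for this gap to close.

\begin{thebibliography}{99}

\bibitem{BLW} U.~Bauer, C.~Lange, and M.~Wardetzky. Optimal topological simplification of discrete functions on surfaces. \emph{Discrete Comput. Geom.} 47 (2012), 347--377. arXiv:1001.1269.

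\bibitem{Chekanov} Yu.~Chekanov. Invariant Finsler metrics on the space of Lagrangian embeddings. \emph{Math. Z.} 234 (2000), 605--619.

\bibitem{dSRS} V.~de Silva, J.~Robbin, and D.~Salamon. Combinatorial Floer homology. \emph{Mem. Amer. Math. Soc.} 230 (2014), no.~1080.

\bibitem{Dietzsch} P.~Dietzsch. Bounding the Lagrangian Hofer metric via barcodes. arXiv:2304.05628, 2023.

\bibitem{EP} M.~Entov and L.~Polterovich. Calabi quasimorphism and quantum homology. \emph{Int. Math. Res. Not.} 2003, no.~30, 1635--1676.

\bibitem{EPrigid} M.~Entov and L.~Polterovich. Rigid subsets of symplectic manifolds. \emph{Compos. Math.} 145 (2009), 773--826.

\bibitem{GH} M.~Gage and R.~Hamilton. The heat equation shrinking convex plane curves. \emph{J. Differential Geom.} 23 (1986), 69--96.

\bibitem{Khanevsky} M.~Khanevsky. Hofer's metric on the space of diameters. \emph{J. Topol. Anal.} 1 (2009), 407--416. arXiv:0907.1499.

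\bibitem{KS} A.~Kislev and E.~Shelukhin. Bounds on spectral norms and barcodes. \emph{Geom. Topol.} 25 (2021), 3257--3350. arXiv:1810.09865.

\bibitem{Milinkovic} D.~Milinkovi\'c. Geodesics on the space of Lagrangian submanifolds in cotangent bundles. \emph{Proc. Amer. Math. Soc.} 129 (2001), 1843--1851.

\bibitem{Oh} Y.-G.~Oh. Symplectic topology as the geometry of action functional. I. \emph{J. Differential Geom.} 46 (1997), 499--577.

\bibitem{PS16} L.~Polterovich and E.~Shelukhin. Autonomous Hamiltonian flows, Hofer's geometry and persistence modules. \emph{Selecta Math.} 22 (2016), 227--296.

\bibitem{PS26} L.~Polterovich and E.~Shelukhin. The space of equators has infinite Hofer's diameter. arXiv:2610.31940, 2026.

\bibitem{Shelukhin} E.~Shelukhin. Viterbo conjecture for Zoll symmetric spaces. \emph{Invent. Math.} 230 (2022), 321--373.

\bibitem{UZ} M.~Usher and J.~Zhang. Persistent homology and Floer--Novikov theory. \emph{Geom. Topol.} 20 (2016), 3333--3430.

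\bibitem{Viterbo} C.~Viterbo. Symplectic topology as the geometry of generating functions. \emph{Math. Ann.} 292 (1992), 685--710.

\end{thebibliography}

\end{document}
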